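\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\xm}{\bm{x}}
\newcommand{\ym}{\bm{y}}
\newcommand{\wm}{\bm{w}}
\newcommand{\Xm}{\bm{X}}
\newcommand{\Ym}{\bm{Y}}
\newcommand{\Zm}{\bm{Z}}
\newcommand{\Um}{\bm{U}}
\newcommand{\Vm}{\bm{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RAH}{R^{(m)}_{\mathrm{AH}}}
\newcommand{\RSW}{R_{\mathrm{SW}}}

\title{A Short Proof of the Condition for Improving Slepian-Wolf Coding in the Binary Modulo-sum Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary modulo-sum problem of K\"orner and Marton, a decoder must recover the XOR of two separately encoded sources.
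Slepian-Wolf (SW) coding is optimal for this task if the XOR has at least as much entropy as one of the sources.
Tsujino and Watanabe recently proved that, for every other source distribution, multi-letter Ahlswede-Han (AH) coding with adjacent parities has a smaller sum rate than SW coding at all sufficiently large block lengths.
Their proof expands the rate difference over joint types and solves three constrained divergence minimizations.

We give a short, self-contained proof of the same theorem.
The rate difference is a difference between the conditional entropies of two single bits.
We bound the first from above by a square-root inequality, and the second from below by the probability that a source block and its complement are equally likely.
The argument involves no divergence, no optimization, and no case distinction on the support of the source.
It gives one explicit inequality that holds for all sources and all block lengths.
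\end{abstract}

\section{Introduction}
Slepian and Wolf \cite{SW} showed that two correlated sources can be compressed by separate encoders at a total rate equal to their joint entropy.
When the decoder needs only a function of the sources, a lower rate may suffice.
K\"orner and Marton \cite{KM} gave the basic example: for the modulo-sum $Z=X\oplus Y$ of binary sources, a common linear code at the two encoders achieves the sum rate $2H(Z)$, which is optimal for symmetric sources.
In the opposite direction, the Slepian-Wolf region cannot be enlarged when $H(Z)\geq\min[H(X),H(Y)]$ \cite[Ex.~16.23]{CK}.
Further converse bounds were obtained by Nair and Wang \cite{NW}.

These results leave a gap, because $2H(Z)$ can exceed $H(X,Y)$ even when $H(Z)<\min[H(X),H(Y)]$.
Ahlswede and Han \cite{AH} introduced a scheme that contains both of the above as special cases, but the work of Sefidgaran, Gohari, and Aref \cite{SGA} suggests that its single-letter sum rate is never below the better of the two.
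Kakishima and Watanabe \cite{KW} applied the scheme to blocks of source symbols, with the parities of adjacent bits as auxiliary random variables, and found numerical examples of a gain.

Tsujino and Watanabe \cite{TW} closed the gap.
They proved that, whenever $H(Z)<\min[H(X),H(Y)]$, the adjacent-parity scheme beats the Slepian-Wolf sum rate for all sufficiently large block lengths.
As far as we know, theirs is the only earlier proof.
It writes the rate difference as a sum over joint types and bounds each summand through four divergences.
It then minimizes three of these divergences by Lagrange multipliers, and approximates a minimizer by types that satisfy the constraints.
Sources with zero probabilities are treated separately.

In this paper, we prove the theorem of \cite{TW} in full by two direct estimates.
Once the parities are known, two bits of the source block remain uncertain: the first bit $Z_1$ of the modulo-sum and, after that, the first source bit $X_1$.
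The scheme pays twice for $Z_1$ and nothing for $X_1$, so it gains exactly when $X_1$ is the more uncertain bit.
The uncertainty of $Z_1$ is at most a sum of two Bhattacharyya terms.
For $X_1$, we observe that it is a fair coin whenever the second half of the block is a rearrangement of the complement of the first half.
The Cauchy-Schwarz inequality bounds the probability of this event from below by a third Bhattacharyya term, and the condition of the theorem says that this term dominates.

We keep from \cite{TW} the reduction to a difference of conditional entropies and the plan of comparing exponential rates.
Our three Bhattacharyya coefficients appear there as the outcome of the divergence minimizations, and so does the factorization of their differences.
The tools we use are also classical.
Bhattacharyya-type bounds on conditional entropy are familiar from hypothesis testing and polar coding; see, e.g., \cite{HR,Arikan}.
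The exponent in our lower bound is the error exponent of a symmetric test between two hypotheses \cite{Chernoff,SGB}, and splitting a block in half before applying Cauchy-Schwarz is the standard way to bound the return probability of a symmetric random walk.
Our contribution is to show that these tools apply directly to the two entropies and replace all the steps listed above.
Both estimates are proved here from first principles.

\section{Preparations}
Entropy and mutual information are written $H(\cdot)$ and $I(\cdot\wedge\cdot)$, as in \cite{CK}.
We use $\log$ for the binary logarithm and $\ln$ for the natural one.
A bar over a bit or a binary sequence denotes its bitwise complement.

Let $(X_1,Y_1),(X_2,Y_2),\ldots$ be independent copies of a pair of bits $(X,Y)$ with $P_{XY}(i,j)=\theta_{ij}$.
Some of the $\theta_{ij}$ may be zero.
Put $Z=X\oplus Y$ and $Z_i=X_i\oplus Y_i$.
For binary sequences $\xm,\ym$ of any common length, put $P(\xm,\ym)=\prod_i P_{XY}(x_i,y_i)$.

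A rate pair $(R_X,R_Y)$ is achievable if $X^n$ and $Y^n$ can be encoded separately, at rates asymptotically at most $R_X$ and $R_Y$, so that $Z^n$ is decoded from the two messages with error probability tending to zero.
The Slepian-Wolf (SW) region consists of the pairs with $R_X\geq H(X|Y)$, $R_Y\geq H(Y|X)$, and
\begin{equation*}
    R_X+R_Y\geq \RSW:=H(X,Y).
\end{equation*}
All of these pairs are achievable \cite{SW}.
The next two propositions give the rates their operational meaning.
They are used only in Corollary~\ref{cor:optimal}.

\begin{proposition}[{\cite[Ex.~16.23]{CK}}]\label{prop:SW}
If $H(Z)\geq\min[H(X),H(Y)]$, then every achievable pair lies in the SW region.
\end{proposition}

The entropy of a bit is a strictly increasing function of its variance, and
\begin{align*}
    \operatorname{Var}X-\operatorname{Var}Z&=(\theta_{00}-\theta_{10})(\theta_{11}-\theta_{01}),\\
    \operatorname{Var}Y-\operatorname{Var}Z&=(\theta_{00}-\theta_{01})(\theta_{11}-\theta_{10}).
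\end{align*}
Hence the hypothesis of Proposition~\ref{prop:SW} fails exactly when
\begin{equation}\label{eq:condition}
    (\theta_{00}-\theta_{10})(\theta_{01}-\theta_{11})<0
    \quad\text{and}\quad
    (\theta_{00}-\theta_{01})(\theta_{10}-\theta_{11})<0.
\end{equation}

For a block length $m\geq1$, write $\Xm=X^m$, $\Ym=Y^m$, and $\Zm=Z^m$.
Following \cite{KW,TW}, let $\Um=U^{m-1}$ and $\Vm=V^{m-1}$, where
\begin{equation*}
    U_i=X_i\oplus X_{i+1},\qquad V_i=Y_i\oplus Y_{i+1}.
\end{equation*}
The sum rate of $m$-letter Ahlswede-Han (AH) coding is
\begin{equation}\label{eq:AH}
    \RAH=\frac1m\bigl(I(\Xm,\Ym\wedge\Um,\Vm)+2H(\Zm|\Um,\Vm)\bigr).
\end{equation}
For $m=1$, the sequences $\Um$ and $\Vm$ are empty and this equals $2H(Z)$.
The coding theorem of \cite{AH}, applied to blocks, gives the following.

\begin{proposition}[\cite{AH,KW}]\label{prop:AH}
For every $m\geq1$, there is an achievable pair with $R_X+R_Y=\RAH$.
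\end{proposition}

Finally, we define the Bhattacharyya coefficients between $P_{XY}$ and its three flips:
\begin{align*}
    \rho_X&=\sum_{x,y}\sqrt{P_{XY}(x,y)P_{XY}(\bar x,y)}
      =2\bigl(\sqrt{\theta_{00}\theta_{10}}+\sqrt{\theta_{01}\theta_{11}}\bigr),\\
    \rho_Y&=\sum_{x,y}\sqrt{P_{XY}(x,y)P_{XY}(x,\bar y)}
      =2\bigl(\sqrt{\theta_{00}\theta_{01}}+\sqrt{\theta_{10}\theta_{11}}\bigr),\\
    \rho&=\sum_{x,y}\sqrt{P_{XY}(x,y)P_{XY}(\bar x,\bar y)}
      =2\bigl(\sqrt{\theta_{00}\theta_{11}}+\sqrt{\theta_{01}\theta_{10}}\bigr).
\end{align*}
Each is at most $1$, since $2\sqrt{ab}\leq a+b$.
Because $P$ is a product distribution, the corresponding sums over pairs of sequences of length $\ell$ factorize:
\begin{equation}\label{eq:product}
    \sum_{\xm,\ym}\sqrt{P(\xm,\ym)P(\bar\xm,\ym)}=\rho_X^\ell,\quad
    \sum_{\xm,\ym}\sqrt{P(\xm,\ym)P(\xm,\bar\ym)}=\rho_Y^\ell,\quad
    \sum_{\xm,\ym}\sqrt{P(\xm,\ym)P(\bar\xm,\bar\ym)}=\rho^\ell.
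\end{equation}

\section{Main Result}
\subsection{Statement of Results}
The second assertion below is the main theorem of \cite{TW}.
The first is the inequality from which we derive it.

\begin{theorem}\label{thm:main}
For every distribution $P_{XY}$ and every $m\geq1$,
\begin{equation}\label{eq:main}
    m\bigl(\RAH-\RSW\bigr)\leq\frac32\bigl(\rho_X^m+\rho_Y^m\bigr)-\frac{\rho^{m+1}}{(m+1)^3}.
\end{equation}
If \eqref{eq:condition} holds, then there is an integer $m_0$ such that $\RAH<\RSW$ for all $m\geq m_0$.
\end{theorem}

A value of $m_0$ can be read off from \eqref{eq:main}.
We will see that \eqref{eq:condition} is equivalent to $\rho>\max[\rho_X,\rho_Y]$.
If this maximum is zero, then $m_0=1$ works.
Otherwise, with $\gamma=\ln(\rho/\max[\rho_X,\rho_Y])$, any positive integer
\begin{equation*}
    m_0\geq 1+\frac2\gamma\ln\frac{648}{\rho\gamma^3}
\end{equation*}
works.
Indeed, $t<e^t$ with $t=\gamma(m+1)/6$ gives $3(m+1)^3<648\gamma^{-3}e^{\gamma(m+1)/2}\leq\rho e^{\gamma m}$ for $m\geq m_0$, which makes the right-hand side of \eqref{eq:main} negative.
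We have not tried to optimize this threshold.

As in \cite{TW}, the theorem determines when SW coding is optimal.

\begin{corollary}\label{cor:optimal}
The set of achievable pairs equals the SW region if and only if $H(Z)\geq\min[H(X),H(Y)]$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:SW} gives the ``if'' part.
When the inequality fails, \eqref{eq:condition} holds, so Theorem~\ref{thm:main} and Proposition~\ref{prop:AH} provide an achievable pair with sum rate below $\RSW$.
\end{proof}

\subsection{Proof}
We prove Theorem~\ref{thm:main} by comparing the two quantities
\begin{equation*}
    A_m=H(Z_1|\Um,\Vm),\qquad B_m=H(X_1|\Um,\Vm,Z_1).
\end{equation*}
The parities are functions of $(\Xm,\Ym)$, and $Z_{i+1}=Z_i\oplus U_i\oplus V_i$.
Thus \eqref{eq:AH} reads $m\RAH=H(\Um,\Vm)+2A_m$.
Also, $(\Xm,\Ym)$ and $(\Um,\Vm,Z_1,X_1)$ determine each other, so the chain rule gives $m\RSW=H(\Um,\Vm)+A_m+B_m$.
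Subtracting, we obtain
\begin{equation}\label{eq:difference}
    m\bigl(\RAH-\RSW\bigr)=A_m-B_m.
\end{equation}

Exactly four blocks share the parities of $(\Xm,\Ym)$.
Their probabilities are the random variables
\begin{equation*}
    p=P(\Xm,\Ym),\qquad q=P(\bar\Xm,\Ym),\qquad r=P(\Xm,\bar\Ym),\qquad s=P(\bar\Xm,\bar\Ym),
\end{equation*}
and $p>0$ with probability one.
Only the first and the last of these blocks have the true value of $Z_1$, and these two differ in $X_1$.
Hence the true value of $Z_1$ has conditional probability $(p+s)/(p+q+r+s)$ given $(\Um,\Vm)$, and the true value of $X_1$ has conditional probability $p/(p+s)$ given $(\Um,\Vm,Z_1)$.
Therefore
\begin{equation}\label{eq:entropies}
    A_m=\E\log\Bigl(1+\frac{q+r}{p+s}\Bigr),\qquad
    B_m=\E\log\Bigl(1+\frac sp\Bigr).
\end{equation}
The following two bounds hold for every source and every $m\geq1$.

\begin{lemma}\label{lem:upper}
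$A_m\leq\frac32(\rho_X^m+\rho_Y^m)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$B_m\geq\rho^{m+1}/(m+1)^3$.
\end{lemma}

They are proved in Appendices~\ref{app:upper} and~\ref{app:lower}.
Substituting them into \eqref{eq:difference} gives \eqref{eq:main}.

For the second assertion, note that
\begin{align*}
    \rho-\rho_Y&=2\bigl(\sqrt{\theta_{00}}-\sqrt{\theta_{10}}\bigr)\bigl(\sqrt{\theta_{11}}-\sqrt{\theta_{01}}\bigr),\\
    \rho-\rho_X&=2\bigl(\sqrt{\theta_{00}}-\sqrt{\theta_{01}}\bigr)\bigl(\sqrt{\theta_{11}}-\sqrt{\theta_{10}}\bigr).
\end{align*}
Since $\sqrt a-\sqrt b$ has the sign of $a-b$, condition \eqref{eq:condition} is equivalent to $\rho>\max[\rho_X,\rho_Y]$.
In that case $\rho>0$, and both $(m+1)^3(\rho_X/\rho)^m$ and $(m+1)^3(\rho_Y/\rho)^m$ tend to zero.
So the right-hand side of \eqref{eq:main} is negative for all sufficiently large $m$.
\qed

\section{Conclusion}
We have given an elementary proof of the theorem of Tsujino and Watanabe on the binary modulo-sum problem.
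The gain of $m$-letter AH coding over SW coding is the difference of two one-bit conditional entropies, and one short estimate for each suffices to find its sign for large $m$.
The resulting bound depends on the source only through three Bhattacharyya coefficients.

The lower bound uses the fact that complementing a block twice returns the original block.
A shift over a larger cyclic alphabet need not have this property, so an extension to such alphabets would require a different estimate.
Our argument also leaves open the optimal sum rate for sources satisfying \eqref{eq:condition}.

\appendix
\subsection{Proof of Lemma~\ref{lem:upper}}\label{app:upper}
For $u\geq0$ we have $\ln(1+u^2)\leq u$, because both sides vanish at $0$ and $2u/(1+u^2)\leq1$.
As $\log e<3/2$, it follows that $\log(1+t)\leq\frac32\sqrt t$ for $t\geq0$.
By \eqref{eq:entropies},
\begin{equation*}
    A_m\leq\frac32\,\E\sqrt{\frac{q+r}{p+s}}
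    \overset{(a)}{\leq}\frac32\Bigl(\E\sqrt{\frac qp}+\E\sqrt{\frac rp}\Bigr)
    \overset{(b)}{=}\frac32\bigl(\rho_X^m+\rho_Y^m\bigr).
\end{equation*}
Here (a) uses $s\geq0$ and $\sqrt{q+r}\leq\sqrt q+\sqrt r$.
Step (b) is \eqref{eq:product}, in which blocks of probability zero contribute nothing.
\qed

\subsection{Proof of Lemma~\ref{lem:lower}}\label{app:lower}
Consider first an even length $2k$.
We abbreviate a pair $(\xm,\ym)$ of sequences of length $k$ by $\wm$, and $(\bar\xm,\bar\ym)$ by $\bar\wm$.
Group these pairs into classes $\T$ according to how often each of the four letters $(x,y)$ occurs.
Three counts determine the fourth, so there are at most $(k+1)^3$ classes.
The function $P$ is constant on each class, and $\wm\mapsto\bar\wm$ maps each class $\T$ bijectively onto a class $\bar\T$.
Write $P(\T)$ for the total probability of $\T$.

Suppose that the first half $\wm_1$ of the source block lies in $\T$ and the second half $\wm_2$ lies in $\bar\T$.
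Then $\bar\wm_1$ is in the class of $\wm_2$, and $\bar\wm_2$ is in the class of $\wm_1$, so
\begin{equation*}
    s=P(\bar\wm_1)P(\bar\wm_2)=P(\wm_2)P(\wm_1)=p.
\end{equation*}
This event has probability $P(\T)P(\bar\T)$, and the events for different $\T$ are disjoint.
Consequently,
\begin{equation*}
    B_{2k}\overset{(a)}{\geq}\Pr\{s=p\}
    \geq\sum_\T P(\T)P(\bar\T)
    \overset{(b)}{\geq}\frac1{(k+1)^3}\Bigl(\sum_\T\sqrt{P(\T)P(\bar\T)}\Bigr)^2
    \overset{(c)}{=}\frac{\rho^{2k}}{(k+1)^3}.
\end{equation*}
Step (a) holds by \eqref{eq:entropies}, since $\log(1+s/p)$ is nonnegative and equals $1$ when $s=p$.
Step (b) is the Cauchy-Schwarz inequality.
For (c), the constancy of $P$ on $\T$ and on $\bar\T$ gives $\sqrt{P(\T)P(\bar\T)}=\sum_{\wm\in\T}\sqrt{P(\wm)P(\bar\wm)}$, and we apply \eqref{eq:product}.

For general $m$, take $k=\lceil m/2\rceil$, so that $k\leq m\leq2k\leq m+1$.
Conditioning on more parities cannot increase the entropy of $X_1$, so $B_m\geq B_{2k}$.
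Since $\rho\leq1$, we conclude that $B_m\geq\rho^{2k}/(k+1)^3\geq\rho^{m+1}/(m+1)^3$.
\qed

\end{document}
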